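\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cg}{\mathbb{C}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}

\title[The exact range of the affine formula]{Ornstein-Uhlenbeck processes in Hilbert space with stochastic volatility: the exact range of the affine formula}
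\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a Hilbert space-valued Ornstein-Uhlenbeck process with operator-valued Barndorff-Nielsen and Shephard volatility is affine. The known formula for its characteristic functional requires a commutativity-type condition on the volatility and the covariance of the Wiener noise. We prove that a time-dependent version of this condition is necessary and sufficient, and that the original condition is necessary when the jumps are non-degenerate. The condition reduces to one scalar identity at each time, and the operator appearing in it is found explicitly. For non-degenerate Wiener noise, the process is infinitely divisible only when it is affine. For arbitrary parameters we give a formula for the characteristic functional with a dimension-free error bound of optimal order. The results are applied to forward prices.
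\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Ornstein-Uhlenbeck (OU) process
$$
dX(t)=\mathcal{A}X(t)\,dt+\Y^{1/2}(t)\,dB(t),\qquad d\Y(t)=\Cg\Y(t)\,dt+d\Le(t),
$$
in a separable Hilbert space $H$. The Wiener process $B$ has covariance operator $Q$, and the L\'evy process $\Le$ takes values in the non-negative Hilbert-Schmidt operators on $H$. Benth, R\"udiger and S\"uss~\cite{BRS} introduced this model for forward curves. It extends the stochastic volatility model of Barndorff-Nielsen and Shephard~\cite{BNS} (the BNS model) and its matrix version by Barndorff-Nielsen and Stelzer~\cite{BNSt}.

The main result on $X$ in \cite[Prop.~3.2]{BRS} is an exponential-affine formula for its characteristic functional. It assumes that there is a fixed positive operator $D$ with
\begin{equation}\label{BRS}
\Y^{1/2}(t)Q\Y^{1/2}(t)=D^{1/2}\Y(t)D^{1/2},\qquad t\geq0 .
\end{equation}
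This holds, for instance, when $Q$ commutes with $\Y$. Cox, Karbach and Khedher~\cite[Thm.~3.3]{CKK2} extended the formula to the variance processes with state-dependent jumps constructed in \cite{CKK1}, under the same assumption. They call it rather limiting, and observe that it can be avoided by passing to another model, with noise $D^{1/2}\Y^{1/2}\,dW$ for a cylindrical Wiener process $W$. That model is used for option pricing by He, Karbach and Khedher~\cite{HKK}. For leverage and for unbounded drift in the variance, see Benth and Sgarra~\cite{BS} and Karbach~\cite{K}. To our knowledge, it has not been determined what happens in the original model without \eqref{BRS}.

We answer this question. Let $M(t)=\E[\Y(t)]$, and consider the non-negative number
\begin{equation}\label{defect}
\delta(t)=\tr\big(M^{1/2}(t)QM^{1/2}(t)Q\big)-\E\big[\tr\big(\Y^{1/2}(t)Q\Y^{1/2}(t)Q\big)\big].
\end{equation}
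Theorem~\ref{thm:main} shows that $X$ is affine if and only if $\delta\equiv0$, and if and only if \eqref{BRS} holds with a deterministic $D(t)$ which may depend on time. This operator is computed from $M(t)$ and $Q$. Thus the affine formula extends to a strictly larger class of models, and to no others. If the jumps are non-degenerate, then $D(t)$ can be taken constant, so that \eqref{BRS} itself is necessary. For bounded $\Cg$ we then express the criterion by linear relations among the parameters. The Wishart jumps proposed in \cite{BRS} violate it whenever their covariance is injective, $\dim H=\infty$ and $Q\neq0$.

In the remaining cases one might hope for a formula of L\'evy-Khintchine type in other state variables. Theorem~\ref{thm:ID} excludes this for the law of the process: if $Q$ is injective, then $X$ is an infinitely divisible process only if it is affine. What does hold for all parameters is an approximate formula, given in Theorem~\ref{thm:approx}. Its error is bounded by a weighted time integral of $\sqrt{\delta}$, with a constant independent of the dimension, and the square root is optimal.

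The inequality $\delta\geq0$ is the concavity theorem of Wigner and Yanase~\cite{WY}, generalised by Lieb~\cite{Lieb}. For matrices, its equality cases were described by Jen\v{c}ov\'a and Ruskai~\cite{JR} and Hiai~\cite{Hiai}, following work of Petz. Remainder terms for related matrix inequalities are given by Carlen and Vershynina~\cite{CV}. We use the concavity theorem, and prove the infinite dimensional equality statement and the remainder estimate that we need. Once the covariance rate is linear in $\Y$, the computation of the transform is that of \cite{BRS}.

The paper is organised as follows. Section~2 treats the variance process and the covariance rate $\Y^{1/2}Q\Y^{1/2}$. Section~3 contains the results on $X$, and Section~4 specialises them to forward prices. Two facts on infinite divisibility are proved in the appendix.

\section{The operator-valued BNS model and its covariance rate}

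Let $H$ be a real separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. We write $\HS$ for the space of Hilbert-Schmidt operators on $H$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and $\HS_+$ for the cone of its self-adjoint non-negative elements. Tensor products are defined by $\langle y,f\otimes g\rangle=(yf,g)$. Fix a trace class operator $Q\in\HS_+$, and put
$$
\Gamma(y)=y^{1/2}Qy^{1/2},\qquad F(y)=\langle\Gamma(y),Q\rangle,\qquad y\in\HS_+ .
$$
Both maps are continuous and positively homogeneous of degree one, and
\begin{equation}\label{basic}
\|\Gamma(y)\|\leq\tr\Gamma(y)=\langle y,Q\rangle,\qquad 0\leq F(y)\leq\|Q\|_{\op}\langle y,Q\rangle .
\end{equation}
The concavity theorem \cite{WY,Lieb} states that
\begin{equation}\label{lieb}
y\mapsto\langle y^{1/2}x,xy^{1/2}\rangle=\tr(x^*y^{1/2}xy^{1/2})\quad\text{is concave on $\HS_+$ for every $x\in\HS$.}
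\end{equation}
(The matrix case implies this by finite dimensional compression and continuity.) In particular, $F$ is concave.

On a filtered probability space $(\Omega,\F,\{\F_t\}_{t\geq0},\mathbb{P})$, let $\Le$ be a square-integrable $\{\F_t\}$-L\'evy process with values in $\HS_+$ and L\'evy measure $\nu$. By Lemma~\ref{lem:poisson}, $\Le(t)=tb+\sum_{u\leq t}\Delta\Le(u)$ with $b\in\HS_+$. Let $\Cg$ generate a $C_0$-semigroup $\Sg$ on $\HS$ which preserves $\HS_+$. In \cite{BRS} the operator $\Cg$ is bounded, but we need this only where stated. For $\Y_0\in\HS_+$, the variance process is
$$
\Y(t)=y(t)+\sum_{u\leq t}\Sg(t-u)\Delta\Le(u),\qquad y(t)=\Sg(t)\Y_0+\int_0^t\Sg(u)b\,du .
$$
It is mean-square continuous, and we take a predictable version. The law of $\Y(t)$ is infinitely divisible. By Lemma~\ref{lem:poisson}, for $t>0$ its support is $y(t)+\Sigma_t$, where $\Sigma_t$ is the closed additive semigroup generated by $0$ and the operators $\Sg(u)\xi$ with $0\leq u\leq t$ and $\xi\in\supp\nu$.

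We first work at a fixed time. For the rest of this section, $Y$ is an integrable $\HS_+$-valued random variable, and
$$
M=\E[Y],\qquad \delta=F(M)-\E[F(Y)]\geq0 .
$$
Let $\Pi$ be the orthogonal projection onto $(\ker M)^\perp$. Then $Y=\Pi Y\Pi$ a.s. In the next three proofs we therefore replace $H$ by $\Pi H$ and $Q$ by $\Pi Q\Pi$, and assume that $M$ is injective. We choose an orthonormal basis $\{e_i\}$ of $\Pi H$ with $Me_i=m_ie_i$, and write $x_{ij}=(xe_j,e_i)$.

The first lemma provides the candidate for $D^{1/2}$. For invertible matrices it is the optimal transport map between the centred Gaussian laws with covariances $M$ and $\Gamma(M)$, see Olkin and Pukelsheim~\cite{OP}.

\begin{lemma}\label{lem:G}
There is a unique bounded self-adjoint operator $G=\Pi G\Pi\geq0$ with $GMG=\Gamma(M)$. It is determined by
\begin{equation}\label{def-G}
M^{1/2}GM^{1/2}=(MQM)^{1/2},
\end{equation}
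and $\tr G^2\leq\tr Q$. Moreover, there is $c\in\HS$ with $cc^*=\Pi Q\Pi$ and $M^{1/2}c=GM^{1/2}$.
\end{lemma}
\begin{proof}
If $GMG=\Gamma(M)$, then $(M^{1/2}GM^{1/2})^2=MQM$. This gives \eqref{def-G} and uniqueness.

Put $R=(MQM)^{1/2}$. Since the square root is operator monotone, $R\leq\|Q\|_{\op}^{1/2}M$. Hence $R=M^{1/2}GM^{1/2}$ for a bounded $G\geq0$. Take the polar decomposition $Q^{1/2}M=UR$, and set $c=Q^{1/2}U$. As $M$ has dense range, $UU^*$ is the projection onto the closure of the range of $Q^{1/2}$, so $cc^*=Q$. Also $Mc=RU^*U=R$, and therefore $M^{1/2}c=GM^{1/2}$. It follows that $GMG=\Gamma(M)$. Finally, $G_{ij}=\sqrt{m_i/m_j}\,c_{ij}$ and $G_{ij}=G_{ji}$, so that
$$
\tr G^2=\sum_{i,j}c_{ij}c_{ji}\leq\|c\|^2=\tr Q .\qedhere
$$
\end{proof}

Next we show that $\delta$ controls the distance from $\Gamma(Y)$ to a linear function of $Y$. Define $a=\Pi a\Pi\in\HS$ by
\begin{equation}\label{def-a}
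a_{ij}=\frac{\sqrt{m_j}}{\sqrt{m_i}+\sqrt{m_j}}\,Q_{ij}.
\end{equation}
Both $G$ and $a$ are Borel functions of $M$. Indeed, as $\varepsilon\downarrow0$, $G$ is the weak limit of $(M+\varepsilon)^{-1/2}(MQM)^{1/2}(M+\varepsilon)^{-1/2}$, and $a$ is the limit of the solutions $x$ of $M^{1/2}x+xM^{1/2}+\varepsilon x=\Pi QM^{1/2}$.

\begin{proposition}\label{prop:stab}
For every $g\in H$,
$$
\E\big|(\Gamma(Y)g,g)-2(Yg,ag)\big|\leq\sqrt{\delta}\,|g|\,|M^{1/2}g| .
$$
\end{proposition}
\begin{proof}
Consider the bounded symmetric bilinear form
$$
\cE(x,x')=\langle M^{1/2}x,x'M^{1/2}\rangle-\E\langle Y^{1/2}x,x'Y^{1/2}\rangle
$$
on $\HS$. By \eqref{lieb} and Jensen's inequality, $\cE(x,x)\geq0$. Moreover $\cE(Q,Q)=\delta$. We have $\E\|Y^{1/2}x\|^2=\|M^{1/2}x\|^2$ and $\E\|x'Y^{1/2}\|^2=\|x'M^{1/2}\|^2$. Expanding the square therefore gives
\begin{equation}\label{key}
\E\|Y^{1/2}x-x'Y^{1/2}\|^2=2\cE(x,x')\qquad\text{whenever } M^{1/2}x=x'M^{1/2}.
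\end{equation}
By \eqref{def-a}, $a+a^*=Q$ and $M^{1/2}a=a^*M^{1/2}$. Thus $Z=Y^{1/2}a-a^*Y^{1/2}$ satisfies
$$
\E\|Z\|^2=2\cE(a,a^*)=\tfrac12\cE(Q,Q)-\tfrac12\cE(a-a^*,a-a^*)\leq\tfrac12\delta .
$$
Since $Z^*=-Z$, we have $|Zg|^2\leq\frac12\|Z\|^2|g|^2$, as one sees from the first row and column of $Z$ in a basis starting with $g/|g|$. Finally,
$$
(\Gamma(Y)g,g)-2(Yg,ag)=-2(Zg,Y^{1/2}g),
$$
and the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

We turn to the case $\delta=0$. The equivalence of (i) and (ii) below is a form of the equality conditions known for matrices \cite{JR,Hiai}.

\begin{proposition}\label{prop:eq}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\delta=0$;
\item[(ii)] $\Pi Q\Pi=\sum_\lambda Q_\lambda$ in $\HS$, where $\lambda$ runs through a countable subset of $(0,\infty)$, the $Q_\lambda$ are deterministic, and $YQ_\lambda=\lambda Q_\lambda Y$ a.s.;
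\item[(iii)] $\E[\Gamma(Y)]=\Gamma(M)$.
\end{enumerate}
If they hold, then $\Gamma(Y)=GYG$ a.s.
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). The set $\mathcal N=\{x\in\HS:\cE(x,x)=0\}$ is a closed subspace containing $Q$. Let $\mathbb T$ be the bounded self-adjoint operator on $\HS$ which multiplies $x_{ij}$ by $(1+\sqrt{m_i/m_j})^{-1}$. For $x\in\mathcal N$, the pair $x_1=\mathbb Tx$, $x_2=x-\mathbb Tx$ satisfies the hypothesis of \eqref{key}. Hence all terms in
$$
0=\cE(x_1,x_1)+2\cE(x_1,x_2)+\cE(x_2,x_2)
$$
are non-negative, and $\mathbb Tx\in\mathcal N$. It follows that $\mathcal N$ is invariant under the spectral projections of $\mathbb T$. In particular it contains the operator $Q_\lambda$ obtained from $Q$ by keeping the entries with $m_i/m_j=\lambda$. Since $M^{1/2}Q_\lambda=\sqrt\lambda\,Q_\lambda M^{1/2}$, \eqref{key} gives $Y^{1/2}Q_\lambda=\sqrt\lambda\,Q_\lambda Y^{1/2}$ a.s. Applying this twice yields (ii).

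(ii)$\Rightarrow$(iii). Approximating the square root by polynomials, we find $Y^{1/2}Q_\lambda=Q_\lambda(\lambda Y)^{1/2}$, so that $Y^{1/2}Q_\lambda Y^{1/2}=\sqrt\lambda\,Q_\lambda Y$. The same holds for $M$, because $MQ_\lambda=\lambda Q_\lambda M$. Take expectations and sum over $\lambda$.

(iii)$\Rightarrow$(i). Take the inner product with $Q$.

For the last claim, let $c$ be as in Lemma~\ref{lem:G}, and put
$$
Z=Y^{1/2}c-GY^{1/2},\qquad\Theta=M^{1/2}cM^{1/2}-\E[Y^{1/2}cY^{1/2}].
$$
By H\"older's inequality for Schatten norms, $y^{1/2}cy^{1/2}$ has trace norm at most $\|y\|\|c\|$, and its trace is $\langle y,c\rangle$. So $\Theta$ is trace class and $\tr\Theta=0$. The expression
$$
ZZ^*=\Gamma(Y)+GYG-Y^{1/2}cY^{1/2}G-GY^{1/2}c^*Y^{1/2}
$$
vanishes when $Y$ is replaced by $M$. Hence (iii) gives $\E[ZZ^*]=\Theta G+G\Theta^*$, and for $\varepsilon>0$,
\begin{equation}\label{theta}
\frac{\E\|Z\|^2}{\|G\|_{\op}+\varepsilon}\leq\tr\big((G+\varepsilon)^{-1}\E[ZZ^*]\big)=2\tr\big(G(G+\varepsilon)^{-1}\Theta\big).
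\end{equation}
If $Gf=0$, then (iii) gives $\E|c^*Y^{1/2}f|^2=|c^*M^{1/2}f|^2=(GMGf,f)=0$, so $\Theta^*f=0$. Thus $\ker G$ does not contribute to the trace of $\Theta$, and the right-hand side of \eqref{theta} tends to $2\tr\Theta=0$ as $\varepsilon\downarrow0$. We conclude that $Y^{1/2}c=GY^{1/2}$ a.s., which implies $\Gamma(Y)=GYG$.
\end{proof}

In general, $F(Y)$ can be an affine function of $Y$ although $\delta>0$, as two-point laws show. Infinite divisibility rules this out.

\begin{lemma}\label{lem:add}
Let $Y$ be square-integrable and infinitely divisible, with support $y+\Sigma$ as in Lemma~\ref{lem:poisson}. Each of the following implies $\delta=0$:
\begin{enumerate}
\item[(i)] the function $\alpha(z)=F(y+z)-F(y)$ is additive on $\Sigma$;
\item[(ii)] $F(Y)$ is a limit in probability of continuous affine functions of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i). For $z\in\Sigma$, the concave function $\theta\mapsto F(y+\theta z)$ equals $F(y)+\theta\alpha(z)$ at $\theta=0,1,2$, and hence on $[0,2]$. For independent copies $Y_j$ of $Y$, take $z=\sum_{j\leq n}(Y_j-y)$ and $\theta=1/n$. This gives
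$$
F\Big(\frac1n\sum_{j\leq n}Y_j\Big)=\frac1n\sum_{j\leq n}F(Y_j),
$$
and $\delta=0$ by the law of large numbers.

Assume (ii). Along a subsequence, the affine functions converge to $F$ outside a Borel set $N$ with $\mathbb P(Y\in N)=0$. Write $Y=y+\sum_k\xi_k$ for Poisson points $\xi_k$ of intensity $\mu$. The Mecke equation \cite[Ch.~4]{LP} gives
$$
\E\int\mathbf 1_N(Y+\xi)\,\mu(d\xi)=\E\sum_k\mathbf 1_N(Y)=0,
$$
and likewise with two added points. Affine functions have vanishing second differences. Therefore
$$
F(z+\xi+\xi')-F(z+\xi)-F(z+\xi')+F(z)=0
$$
for almost all $(z,\xi,\xi')$ under the product of the law of $Y$ with $\mu\otimes\mu$. By continuity this holds for all $z\in y+\Sigma$ and $\xi,\xi'\in\supp\mu$. Induction gives $\alpha(\xi_1+\dots+\xi_n)=\sum_j\alpha(\xi_j)$ for $\xi_j\in\supp\mu$, and (i) follows.
\end{proof}

\section{The characteristic functional of the volatility-modulated process}

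Let $\mathcal A$ generate a $C_0$-semigroup $\mathcal S$ on $H$, let $B$ be an $\{\F_t\}$-Wiener process with covariance $Q$, and let $X_0\in H$. We study
$$
X(t)=\mathcal S(t)X_0+\int_0^t\mathcal S(t-r)\Y^{1/2}(r)\,dB(r).
$$
Its covariance rate is $V(t)=\Gamma(\Y(t))$. By \eqref{basic}, the integral is well defined and $V$ is mean-square continuous. We write $M(t)$, $\Pi(t)$, $G(t)$, $a(t)$ and $\delta(t)$ for the objects of Section~2 with $Y=\Y(t)$. This agrees with \eqref{defect}.

The independence of $B$ and $\Le$, assumed in \cite{BRS}, is automatic by a standard argument. For $U$ of finite rank, $\langle\Le,U\rangle$ is a difference of subordinators. The martingale $\e^{\ii\langle\Le(t),U\rangle}/\E[\e^{\ii\langle\Le(t),U\rangle}]$ thus has finite variation, while $\e^{\ii(B(t),f)}/\E[\e^{\ii(B(t),f)}]$ is continuous. Both are bounded on bounded intervals, so their product is a martingale. Hence the increments of $B$ and $\Le$ after time $s$ are independent of each other and jointly of $\F_s$.

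Given $0\leq s<t$ and $f\in H$, we always write $g(r)=\mathcal S^*(t-r)f$. Conditioning on $\Le$ gives
\begin{equation}\label{gauss}
\E\big[\e^{\ii(X(t),f)}\,\big|\,\F_s\vee\sigma(\Le)\big]=\exp\Big(\ii(X(s),g(s))-\frac12\int_s^t(V(r)g(r),g(r))\,dr\Big).
\end{equation}
For $U\in\HS$ and bounded measurable $k:[s,t]\to\HS$, the stochastic Fubini theorem \cite[Thm.~8.14]{PZ} gives
\begin{equation}\label{fubini}
\langle\Y(t),U\rangle+\int_s^t\langle\Y(r),k(r)\rangle\,dr=\langle\Y(s),K(s)\rangle+\int_s^t\langle K(u),d\Le(u)\rangle,
\end{equation}
where $K(u)=\Sg^*(t-u)U+\int_u^t\Sg^*(r-u)k(r)\,dr$. The cumulant $\Psi_\Le$ and the Laplace exponent $\Phi_\Le$ are defined by
$$
\E[\e^{\ii\langle\Le(t),U\rangle}]=\e^{t\Psi_\Le(U)},\qquad\E[\e^{-\langle\Le(t),U\rangle}]=\e^{-t\Phi_\Le(U)},
$$
the latter for $U$ with $\langle\cdot,U\rangle\geq0$ on $\HS_+$.

\begin{definition}
The process $X$ is \emph{affine} if for all $0\leq s<t$ and $f\in H$ there are $\phi\in\R$ and $\psi\in\HS$ such that
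$$
\E\big[\e^{\ii(X(t),f)}\,\big|\,\F_s\big]=\exp\big(\ii(X(s),g(s))-\phi-\langle\Y(s),\psi\rangle\big)\quad\text{a.s.}
$$
\end{definition}

Here the initial value is fixed, and no regularity or time-homogeneity of $\phi$ and $\psi$ is required. We call a process in a Hilbert space \emph{infinitely divisible} if every finite family of continuous linear functionals of its values, at arbitrary times, has an infinitely divisible joint law. This property passes to the covariance rate. Below, $\oplus$ denotes block diagonal operators on $H\oplus H$.

\begin{lemma}\label{lem:VID}
If $(X,\Y)$ is infinitely divisible, then so is $\Y(t)\oplus V(t)$ for every $t$. If $X$ is infinitely divisible, then so is $V(s)\oplus V(t)$ for all $s<t$.
\end{lemma}
\begin{proof}
For $j\geq1$ and $h>0$, let
$$
\gamma_j^h(t)=h^{-1/2}\big(X(t+jh)-\mathcal S(h)X(t+(j-1)h)\big).
$$
Fix $n$. For small $h$, the variables $\gamma_j^h(s),\gamma_j^h(t)$, $j\leq n$, are independent centred Gaussian given $\Le$. The conditional variance of $(\gamma_j^h(t),f)$ tends to $(V(t)f,f)$ in $L^1$ as $h\downarrow0$. Infinite divisibility is preserved by linear maps and by weak limits in finite dimensions. We can therefore apply Lemma~\ref{lem:mix}, with $(Y,V)=(\Y(t),V(t))$ in the first case and $(Y,V)=(0,V(s)\oplus V(t))$ in the second.
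\end{proof}

We can now characterise the affine models.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is affine.
\item[(b)] $\delta(t)=0$ for all $t\geq0$.
\item[(c)] For every $t\geq0$ there is a deterministic bounded self-adjoint $D(t)\geq0$ with
$$\Y^{1/2}(t)Q\Y^{1/2}(t)=D^{1/2}(t)\Y(t)D^{1/2}(t)\quad\text{a.s.}$$
\item[(d)] For every $t\geq0$, $\Pi(t)Q\Pi(t)$ is a countable sum in $\HS$ of deterministic operators $Q_\lambda(t)$, $\lambda>0$, with $\Y(t)Q_\lambda(t)=\lambda Q_\lambda(t)\Y(t)$ a.s.
\item[(e)] The process $(X,\Y)$ is infinitely divisible.
\end{enumerate}
In this case one can take $D(t)=G^2(t)$, so that $\tr D(t)\leq\tr Q$. For $s<t$, $f\in H$ and $U\in\HS_+$,
\begin{equation}\label{formula}
\E\big[\e^{\ii(X(t),f)-\langle\Y(t),U\rangle}\,\big|\,\F_s\big]=\exp\Big(\ii(X(s),g(s))-\langle\Y(s),\psi(s)\rangle-\int_s^t\Phi_\Le(\psi(u))\,du\Big),
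\end{equation}
where
$$
\psi(u)=\Sg^*(t-u)U+\frac12\int_u^t\Sg^*(r-u)\big(G(r)g(r)\otimes G(r)g(r)\big)\,dr .
$$
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:eq}, (b) and (d) are equivalent, and they imply (c) with $D(t)=G^2(t)$. Under (c), $F(\Y(t))$ is a.s. a continuous linear function of $\Y(t)$, so (b) follows from Lemma~\ref{lem:add}(ii).

(b)$\Rightarrow$(a). We have $\frac12(V(r)g(r),g(r))=\langle\Y(r),k(r)\rangle$ with $k(r)=\frac12G(r)g(r)\otimes G(r)g(r)$, which is bounded and measurable. Then \eqref{gauss}, \eqref{fubini} and the independent increments of $\Le$ give \eqref{formula}. Take $U=0$.

(a)$\Rightarrow$(b). Let $N(r)=\int_s^r(g(u),\Y^{1/2}(u)\,dB(u))$, so that $(X(t),f)=(X(s),g(s))+N(t)$. By It\^o's formula,
$$
\E[\e^{\ii N(t)}\,|\,\F_s]=1-\frac12\E\Big[\int_s^t\e^{\ii N(r)}(V(r)g(r),g(r))\,dr\,\Big|\,\F_s\Big].
$$
Since $V$ is right-continuous in $L^1$, this equals $1-\frac12(t-s)(V(s)f,f)+o(t-s)$ in $L^1$ as $t\downarrow s$. Hence
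\begin{equation}\label{short}
(V(s)f,f)=-\lim_{t\downarrow s}\frac{2}{t-s}\log\big|\E[\e^{\ii(X(t),f)}\,|\,\F_s]\big|\quad\text{in probability.}
\end{equation}
Under (a), every $(V(s)f,f)$ is thus a limit in probability of continuous affine functions of $\Y(s)$. So is $F(\Y(s))=\sum_n(V(s)Q^{1/2}f_n,Q^{1/2}f_n)$, where $\{f_n\}$ is an orthonormal basis. Lemma~\ref{lem:add}(ii) gives $\delta(s)=0$.

(b)$\Rightarrow$(e). Let $\Y_1,\dots,\Y_n$ be independent variance processes started at $\Y_0/n$ and driven by copies of $\Le(\cdot/n)$. With further independent cylindrical Wiener processes $W_j$, put
$$
X_j(t)=\frac1n\mathcal S(t)X_0+\int_0^t\mathcal S(t-r)G(r)\Y_j^{1/2}(r)\,dW_j(r).
$$
The integral exists since $\|G(r)\|^2\leq\tr Q$. The process $\sum_j\Y_j$ has the law of $\Y$. Given the $\Y_j$, the process $\sum_jX_j$ is a Gaussian OU process with covariance rate $G(\sum_j\Y_j)G$. As $V=G\Y G$, the sum $\sum_j(X_j,\Y_j)$ has the law of $(X,\Y)$.

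(e)$\Rightarrow$(b). Let $t>0$. By Lemmas~\ref{lem:VID} and~\ref{lem:poisson}, the support of $\Y(t)\oplus V(t)$ has the form $(y'\oplus v)+\Sigma'$, where $\Sigma'$ is a semigroup of non-negative operators containing $0$. Its first components are dense in $y(t)+\Sigma_t$. Comparing least elements gives $y'=y(t)$. The support lies in the graph of $\Gamma$, so $z\mapsto\Gamma(y(t)+z)-\Gamma(y(t))$ is additive on a dense subsemigroup of $\Sigma_t$, and hence on $\Sigma_t$. Apply Lemma~\ref{lem:add}(i). Trivially $\delta(0)=0$.
\end{proof}

Conditions (a) and (e) refer to the state variable $\Y$. For non-degenerate Wiener noise, the affine property can be read off the law of $X$ alone.

\begin{theorem}\label{thm:ID}
Let $Q$ be injective. Then $X$ is an infinitely divisible process if and only if it is affine.
\end{theorem}
\begin{proof}
One direction is contained in Theorem~\ref{thm:main}. Suppose that $X$ is infinitely divisible. The identity $Q^{1/2}\Gamma(y)Q^{1/2}=(Q^{1/2}y^{1/2}Q^{1/2})^2$ shows that $\Gamma$ is injective. It therefore has a Borel inverse, and $V(s)$ and $\Y(s)$ generate the same $\sigma$-algebra. Fix $t>0$, and for $0<s\leq t$ put
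$$
J_s=y(t)+\sum_{u\leq s}\Sg(t-u)\Delta\Le(u)=y(t)+\Sg(t-s)\big(\Y(s)-y(s)\big).
$$
This process has independent increments, and $J_t=\Y(t)$.

\emph{Step 1: $\Gamma(J)$ has independent increments.} Let $0<s<t$, $Z=J_t-J_s$ and $\tau=\langle Z,Q\rangle$. By Lemmas~\ref{lem:VID} and~\ref{lem:poisson}, on an extension of the probability space $V(s)\oplus V(t)$ is a constant plus the sum of Poisson points $v_k\oplus v_k'$. Let $V''$ be the sum of those $v_k'$ for which $v_k=0$, and let $V'=V(t)-V''$. Then $V''$ is infinitely divisible and independent of $(V(s),V')$. We claim that $V'=\Gamma(J_s)$.

The vector
$$
(\tr V(s),\tr V(t))=(\langle\Y(s),Q\rangle,\langle\Y(t),Q\rangle)
$$
is represented in two ways as a constant plus a Poisson sum in $\R_+^2$. On the left, the points with first coordinate zero add up to $(0,\tr V'')$. On the right they add up to $(0,\tau)$, because for $u\leq s$ the equality $\langle\Sg(s-u)\xi,Q\rangle=0$ forces $\Sg(s-u)\xi=0$ and thus $\Sg(t-u)\xi=0$. By uniqueness of the L\'evy measure, $\tr V''$ and $\tau$ have the same law. Taking conditional Laplace transforms in $\tr V'+\tr V''=\langle J_s,Q\rangle+\tau$, we get
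$$
\E[\e^{-\beta\tr V'}\,|\,V(s)]=\e^{-\beta\langle J_s,Q\rangle},\qquad\beta>0 .
$$
Hence $\tr V'=\langle J_s,Q\rangle$ and $\tr V''=\tau$ a.s.

Let $\mathbb P_\beta$ have density proportional to $\e^{-\beta\tau}=\e^{-\beta\tr V''}$. Under $\mathbb P_\beta$, the law of $(V(s),V')$ does not depend on $\beta$. The intensity of the Poisson sum $Z$, however, is multiplied by $\e^{-\beta\langle\xi,Q\rangle}$. This thinning removes every point as $\beta\to\infty$, and the series for $Z$ is convergent with non-negative terms. So $Z\to0$ in law under $\mathbb P_\beta$, and $\|V''\|\leq\tau\to0$ as well. Consequently
$$
V'-\Gamma(J_s)=\Gamma(J_s+Z)-\Gamma(J_s)-V''\longrightarrow0
$$
in law. The left-hand side is a function of $(V(s),V')$, so its law does not depend on $\beta$. This proves the claim.

Thus $\Gamma(J_t)-\Gamma(J_s)=V''$ is infinitely divisible and independent of $\Y(s)$. It is a function of $\Y(s)$ and $Z$, where $Z$ is independent of $\F_s$, so it is also independent of $\F_s$. We apply this at $s$ and at $s+h<t$, and divide by the characteristic functional of $\Gamma(J_t)-\Gamma(J_{s+h})$, which has no zeros. It follows that $\Gamma(J_{s+h})-\Gamma(J_s)$ is independent of $\F_s$.

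\emph{Step 2: the effect of a jump does not depend on the state.} Let $E_s$ be the support of $J_s$, and put $Z_h=J_{s+h}-J_s$ and $d_z(\xi)=F(z+\xi)-F(z)$. By Step~1 and continuity, the law of $\Gamma(z+Z_h)-\Gamma(z)$ is the same for all $z\in E_s$. Taking the trace and the inner product with $Q$, we see that the same is true of $(\langle Z_h,Q\rangle,d_z(Z_h))$.

Let $\nu_s$ be the image of $\nu$ under $\Sg(t-s)$. For bounded continuous $\varphi$ vanishing near $0$,
\begin{equation}\label{smalltime}
\lim_{h\downarrow0}h^{-1}\E[\varphi(Z_h)]=\int\varphi\,d\nu_s .
\end{equation}
Indeed, the jumps of $\Le$ of norm at most $\varepsilon$ contribute to $Z_h$ a term with second moment at most $Ch\int_{\|\xi\|\leq\varepsilon}\|\xi\|^2\nu(d\xi)+Ch^2$. There is exactly one larger jump with probability $h\nu(\|\xi\|>\varepsilon)+O(h^2)$, and more than one with probability $O(h^2)$. Let $h\downarrow0$ and then $\varepsilon\downarrow0$.

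Fix $\xi_0=\Sg(t-s)\zeta\neq0$ with $\zeta\in\supp\nu$. Choose a continuous $\kappa\geq0$ with compact support in $(0,\infty)$ such that $\kappa(\langle\xi_0,Q\rangle)>0$ and $\rho(d\xi)=\kappa(\langle\xi,Q\rangle)\nu_s(d\xi)$ is a probability measure. By \eqref{basic}, we may apply \eqref{smalltime} to $\varphi=\kappa(\langle\cdot,Q\rangle)d_z^{\,j}$, $j=1,2$. Therefore $\int d_z\,d\rho$ and $\int d_z^2\,d\rho$ do not depend on $z\in E_s$. Also $E_s+\supp\rho\subset E_s$, by Lemma~\ref{lem:poisson}. The symmetry
$$
d_{z+\xi'}(\xi)-d_z(\xi)=d_{z+\xi}(\xi')-d_z(\xi')
$$
now gives $\int d_{z+\xi'}(\xi)\,\rho(d\xi')=d_z(\xi)$ for $\xi\in\supp\rho$. Hence
$$
\iint\big(d_{z+\xi'}(\xi)-d_z(\xi)\big)^2\rho(d\xi)\rho(d\xi')=\iint d_{z+\xi'}(\xi)^2\rho(d\xi)\rho(d\xi')-\int d_z^2\,d\rho=0 .
$$
By continuity, $d_{z+\xi_0}(\xi_0)=d_z(\xi_0)$ for all $z\in E_s$. So $F(z+n\xi_0)=F(z)+nd_z(\xi_0)$. Dividing by $n$ and using homogeneity, we obtain in the limit
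\begin{equation}\label{onejump}
F(z+\xi_0)=F(z)+F(\xi_0),\qquad z\in E_s .
\end{equation}
This also holds when $\xi_0=0$.

\emph{Step 3: conclusion.} Let $0<s_1\leq\dots\leq s_n<t$ and $\xi_j=\Sg(t-s_j)\zeta_j$ with $\zeta_j\in\supp\nu$. Since $y(t)+\xi_1+\dots+\xi_{j-1}\in E_{s_j}$, \eqref{onejump} gives
$$
F\Big(y(t)+\sum_j\xi_j\Big)=F(y(t))+\sum_jF(\xi_j).
$$
Such sums are dense in $\Sigma_t$. Lemma~\ref{lem:add}(i) yields $\delta(t)=0$, and $X$ is affine by Theorem~\ref{thm:main}.
\end{proof}

We do not know whether injectivity of $Q$ can be dropped in Theorem~\ref{thm:ID}. It is not needed in Theorem~\ref{thm:main}.

We return to \eqref{BRS}, where $D$ is constant. We allow $D\geq0$ to have a kernel. Call the jumps \emph{non-degenerate} if $(\Y(t)f,f)$ is not a.s. constant for any $t>0$ and $f\neq0$. This holds, for example, if the operators in $\supp\nu$ have no common non-zero null vector.

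\begin{proposition}\label{prop:const}
Suppose that the jumps are non-degenerate.
\begin{enumerate}
\item[(i)] $X$ is affine if and only if \eqref{BRS} holds. The operator $D$ is then unique and trace class, and it is injective if $Q$ is.
\item[(ii)] If $\Cg$ is bounded, $X$ is affine if and only if $Q$ is a countable sum in $\HS$ of operators $Q_\lambda$, $\lambda>0$, such that $yQ_\lambda=\lambda Q_\lambda y$ for each $y$ among
$$
\Y_0,\qquad\Cg^n(\Cg\Y_0+b),\qquad\Cg^n\xi\qquad(n\geq0,\ \xi\in\supp\nu).
$$
\end{enumerate}
\end{proposition}
\begin{proof}
By non-degeneracy, $m(s)=M(s)-y(s)$ is injective for $s>0$. In particular $\Pi(s)=I$.

(i) Sufficiency follows from Theorem~\ref{thm:main}. Conversely, suppose that $V(t)=G\Y(t)G$ a.s. for some $t>0$ and $G\geq0$. By continuity, $\Gamma(y)=GyG$ on $y(t)+\Sigma_t$. Evaluating at $y(t)+nz$, dividing by $n$ and letting $n\to\infty$ gives
\begin{equation}\label{onSigma}
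\Gamma(z)=GzG,\qquad z\in\Sigma_t .
\end{equation}
Let $0<s\leq t$. By the law of large numbers, $m(s)$ is a limit of positive multiples of elements of $\Sigma_s\subset\Sigma_t$. Thus $\Gamma(m(s))=Gm(s)G$, which determines $G$ by Lemma~\ref{lem:G}, and shows that $G$ is injective if $Q$ is. So if $X$ is affine, $G(t)$ is the same for all $t>0$. The identity \eqref{BRS} at $t=0$ follows by continuity.

(ii) The relations in Theorem~\ref{thm:main}(d) extend to the closed linear span of $y(t)+\Sigma_t$, which contains $m(s)$ for $0<s\leq t$. In an eigenbasis of $m(s)$, they force $Q_\lambda(t)$ to consist of those entries of $Q$ at which the ratio of the eigenvalues is $\lambda$. Hence $Q_\lambda(t)$ does not depend on $t>0$. Therefore (d) holds if and only if one decomposition of $Q$ satisfies the relations on the closed span of all $y(t)$ and $\Sg(t)\xi$, with $t\geq0$ and $\xi\in\supp\nu$. These are entire functions of $t$, and the listed operators are their derivatives at $0$.
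\end{proof}

No non-degeneracy is needed if the formula is to hold on a convex state space.

\begin{proposition}\label{prop:convex}
Let $E\subset\HS_+$ be non-empty, closed and convex, with $\Y(t)\in E$ a.s. for all $t$ whenever $\Y_0\in E$. Then $\log|\E[\e^{\ii(X(t),f)}]|$ is an affine function of $\Y_0\in E$ for all $t$ and $f$ if and only if there is a bounded $D\geq0$ with $\Gamma(y)=D^{1/2}yD^{1/2}$ for all $y\in E$.
\end{proposition}
\begin{proof}
Sufficiency follows from \eqref{gauss} and \eqref{fubini}. Conversely, \eqref{short} with $s=0$ shows that $\Gamma$ is affine on $E$. Take any integrable random variable $Y$ with support $E$. By continuity and the law of large numbers, $\E[\Gamma(Y)]=\Gamma(\E[Y])$. Proposition~\ref{prop:eq} gives $\Gamma(Y)=GYG$ a.s., and this identity extends to $E$ by continuity.
\end{proof}

\begin{remark}
The necessity statements are not confined to the BNS model. Formula \eqref{short} uses only that $V$ is right-continuous in $L^1$, and not its independence of $B$. So the necessity in Proposition~\ref{prop:convex} holds for every variance process with this property. If in addition each $\Y(t)$ is square-integrable and infinitely divisible, then (a) implies (b), (c) and (d) in Theorem~\ref{thm:main}, by the same proof. This covers the variance processes of \cite{CKK2}. Their marginals are infinitely divisible, because dividing the initial value, the constant drift and the state-independent jump measure by $n$ preserves admissibility and takes the $n$-th root of the Laplace transform in \cite{CKK1}.
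\end{remark}

The first two examples rest on a simple observation. For $f\neq0$ we have $\Gamma(f\otimes f)=|f|^{-2}(Qf,f)\,f\otimes f$. If this equals $Gf\otimes Gf$ for all $f\neq0$ in a subspace $H_0$, then every such $f$ is an eigenvector of $G$. Hence there is $\gamma\geq0$ with
\begin{equation}\label{scalar}
(Qf,f)=\gamma|f|^2,\qquad f\in H_0 .
\end{equation}

\begin{example}\label{ex:wishart}
As in \cite[Sect.~2]{BRS}, let $\Le$ be a compound Poisson process with jumps $Z\otimes Z$, where $Z$ is centred Gaussian with covariance $Q_Z$. Then $\Sigma_t$ contains $f\otimes f$ for every $f$ in the closure $H_0$ of the range of $Q_Z$. If $X$ is affine, then \eqref{onSigma}, whose proof did not use non-degeneracy, gives \eqref{scalar}. When $Q_Z$ has infinite rank, this forces $\gamma=0$, since $Q$ is trace class. Thus, if $Q_Z$ has infinite rank and $QQ_Z\neq0$, the model is not affine for any choice of $\mathcal A$, $\Cg$ and $\Y_0$.
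\end{example}

\begin{example}
Formula \eqref{formula} covers models for which \eqref{BRS} fails. Let $H=\R^2\oplus\R$, $Q=\operatorname{diag}(1,2,1)$ and $\Y(t)=(v(t)\otimes v(t))\oplus N(t)$, where $v(t)=(\cos t,\sin t)$ and $N$ is a Poisson process. Here $\Sg$ is conjugation by the rotations of $\R^2$. As $F(\Y(t))-N(t)$ is deterministic, $\delta\equiv0$. A constant $D$ would give \eqref{scalar} on $\R^2$, by considering the events $\{N(t)=0\}$. This is false.
\end{example}

\begin{example}
An affine model need not be commutative. Let $Q^0$ be an injective covariance operator on a Hilbert space $H^0$, and let $\Y^0$ be a variance process with $\Cg=-I$ which is diagonal in an eigenbasis of $Q^0$. Take non-commuting positive definite $2\times2$ matrices $p$ and $q$. On $H^0\oplus H^0$, consider the block operators $\Y=(p_{ij}\Y^0)$ and $Q=(q_{ij}Q^0)$. Then $\Gamma(\Y)=((p^{1/2}qp^{1/2})_{ij}Q^0\Y^0)$ is linear in $\Y$, so $X$ is affine. But $\Y(t)Q\neq Q\Y(t)$ whenever $\Y^0(t)\neq0$.
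\end{example}

Finally, we give a formula which requires no relation between $Q$ and $\Y$. For $s<t$ and $f\in H$, put
$$
\chi(u)=\int_u^t\Sg^*(r-u)\big(g(r)\otimes a(r)g(r)\big)\,dr
$$
and
$$
\Lambda(y)=\frac1\pi\int_\R\exp\Big(\ii\theta\langle y,\chi(s)\rangle+\int_s^t\Psi_\Le(\theta\chi(u))\,du\Big)\frac{d\theta}{1+\theta^2}.
$$

\begin{theorem}\label{thm:approx}
For all parameters of the model,
$$
\E\Big|\E\big[\e^{\ii(X(t),f)}\,\big|\,\F_s\big]-\e^{\ii(X(s),g(s))}\Lambda(\Y(s))\Big|\leq\frac12\int_s^t\sqrt{\delta(r)}\,|g(r)|\,|M^{1/2}(r)g(r)|\,dr .
$$
In particular, the formula is exact when $X$ is affine.
\end{theorem}
\begin{proof}
Let
$$
I=\frac12\int_s^t(V(r)g(r),g(r))\,dr,\qquad\ell=\int_s^t(\Y(r)g(r),a(r)g(r))\,dr .
$$
Proposition~\ref{prop:stab} bounds $\E|I-\ell|$ by the right-hand side of the claim. Since $I\geq0$, we have $|\e^{-I}-\e^{-|\ell|}|\leq|I-\ell|$. By \eqref{fubini}, $\ell=\langle\Y(s),\chi(s)\rangle+\int_s^t\langle\chi(u),d\Le(u)\rangle$. The identity $\e^{-|\ell|}=\pi^{-1}\int_\R\e^{\ii\theta\ell}(1+\theta^2)^{-1}d\theta$ then gives $\E[\e^{-|\ell|}\,|\,\F_s]=\Lambda(\Y(s))$. Now use \eqref{gauss}.
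\end{proof}

The integration in $\theta$ is there because $\ell$ may be negative, and $\Le$ need not have exponential moments. Since $F(y)=\langle y,Q^2\rangle-\frac12\|y^{1/2}Q-Qy^{1/2}\|^2$, we have
$$
\delta(r)\leq\tfrac12\E\|\Y^{1/2}(r)Q-Q\Y^{1/2}(r)\|^2 .
$$
So the error is small for nearly commuting models. The next example shows that the power of $\delta$ cannot be increased, and that no other exponential-affine approximation has a better order.

\begin{example}
Let $H=\R^2$, $\mathcal A=0$, $\Cg=0$ and $\Y(t)=\operatorname{diag}(1,N(t))$ for a standard Poisson process $N$. Let $Q$ have diagonal entries $1$ and off-diagonal entries $\varepsilon\in(0,1)$. Then $\delta(t)=2\varepsilon^2(\sqrt t-\E\sqrt{N(t)})$. Take $s=1$, $t=2$ and $f=(1,1)$. By \eqref{gauss}, on $\{N(1)=k\}$ the conditional characteristic function has modulus $\e^{-u_\varepsilon(k)}$, where
$$
u_\varepsilon(k)=u_0(0)+\frac k2+\varepsilon\,\widetilde\E\int_0^1\sqrt{k+N(r)}\,dr+O(\varepsilon^2).
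$$
Here $\widetilde\E$ refers to the density proportional to $\exp(-\frac12\int_0^1N(r)\,dr)$. By strict concavity of the square root,
$$
u_\varepsilon(0)-2u_\varepsilon(1)+u_\varepsilon(2)=-c_0\varepsilon+O(\varepsilon^2),\qquad c_0>0 .
$$
For small $\varepsilon$, the modulus is therefore at $L^1$-distance at least $c_1\varepsilon$, with $c_1>0$, from every function $\e^{-\phi-\langle\Y(1),\psi\rangle}$. This includes $\Lambda(\Y(1))$, because the entries of $a(r)$ are non-negative and hence $\ell\geq0$. The error in Theorem~\ref{thm:approx} thus has exact order $\varepsilon$, which is the order of $\sqrt\delta$.
\end{example}

\section{Application to forward prices}

Following \cite[Sect.~4]{BRS}, let $H$ be the Filipovi\'c space \cite{Fil} with norm $|f|^2=f(0)^2+\int_0^\infty w(x)f'(x)^2\,dx$, where $w$ is increasing, $w(0)=1$ and $c_w=1+\int_0^\infty w^{-1}(x)\,dx<\infty$. Let $\mathcal A=\partial/\partial x$. The forward price with time to delivery $x$ is $X(t)(x)=(X(t),h_x)$, where $h_x(y)=1+\int_0^{x\wedge y}w^{-1}(z)\,dz$. We have $\mathcal S^*(u)h_x=h_{x+u}$ and $|h_x|^2\leq c_w$.

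If $\delta\equiv0$, the instantaneous variance at time $r$ of the contract delivering at time $T$ is
$$
(V(r)h_{T-r},h_{T-r})=\big(\Y(r)G(r)h_{T-r},G(r)h_{T-r}\big),
$$
and \eqref{formula} with $f=\sum_jv_jh_{x_j}$ gives the joint characteristic function of any finite set of forward prices. The proof of Theorem~\ref{thm:main} shows that the curve then has the law of the solution of
$$
dX(t)=\mathcal AX(t)\,dt+G(t)\Y^{1/2}(t)\,dW(t).
$$
Hence every affine instance of the original model is, in law, an instance of the alternative model of \cite[Rem.~2.9]{CKK2}, with a possibly time-dependent $D$.

If $\delta\not\equiv0$, as for the Wishart jumps of Example~\ref{ex:wishart}, the forward curve is not affine, but Theorem~\ref{thm:approx} still applies. With $s=0$ and $f=vh_x$, $v\in\R$, it gives
$$
\Big|\E\big[\e^{\ii vX(t)(x)}\big]-\e^{\ii vX_0(t+x)}\Lambda(\Y_0)\Big|\leq\frac{c_wv^2}{2}\int_0^t\sqrt{\delta(r)\|M(r)\|_{\op}}\,dr ,
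$$
uniformly in the time to delivery $x$.

\appendix

\section{Two results on infinitely divisible operators}

The first lemma is essentially the L\'evy-Khintchine representation on a cone, see P\'erez-Abreu and Rocha-Arteaga~\cite{PR}. We include a proof in our setting.

\begin{lemma}\label{lem:poisson}
Let $Y$ be square-integrable, infinitely divisible and $\HS_+$-valued, with L\'evy measure $\mu$. Then $\mu$ is carried by $\HS_+$, and $Y$ has the law of $y+\sum_k\xi_k$. Here $y\in\HS_+$, the $\xi_k$ are the points of a Poisson process with intensity $\mu$, and the series converges a.s. and in $L^2$. The support of $Y$ is $y+\Sigma$, where $\Sigma$ is the closed additive semigroup generated by $\{0\}\cup\supp\mu$.
\end{lemma}
\begin{proof}
Let $M=\E[Y]$. We have $\langle Y,U\rangle=0$ for skew-adjoint $U$, and $(Yf,f)\geq0$ for $f\in H$. A non-negative infinitely divisible real variable has no Gaussian part, no negative jumps and a non-negative drift. The skew-adjoint operators and the operators $f\otimes f$ span a dense subspace of $\HS$. Hence $Y$ has no Gaussian part, $\mu$ is carried by $\HS_+$, and $m_\varepsilon=\int_{\|\xi\|>\varepsilon}\xi\,\mu(d\xi)\leq M$.

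For $0\leq x\leq x'$ we have $\|x'-x\|^2\leq\|x'\|^2-\|x\|^2$, so norm bounded increasing families in $\HS_+$ converge. Thus $m_\varepsilon\to m\leq M$ as $\varepsilon\downarrow0$. By the L\'evy-It\^o decomposition, $Y$ has the law of the $L^2$-limit of $M-m_\varepsilon+\sum_{\|\xi_k\|>\varepsilon}\xi_k$. This gives the representation with $y=M-m$. Monotonicity gives a.s. convergence, and clearly $Y\in y+\Sigma$ a.s.

Conversely, fix non-zero $\zeta_1,\dots,\zeta_n\in\supp\mu$, with $n\geq0$, and $\eta>0$. For small $\varepsilon$, the sum of the points of norm at most $\varepsilon$ has norm less than $\eta$ with positive probability. Independently, with positive probability there are exactly $n$ other points, and they lie within $\eta$ of $\zeta_1,\dots,\zeta_n$. So $y+\sum_j\zeta_j$ belongs to the support.
\end{proof}

The second lemma uses the theorem of Freedman and Dawid, see \cite{Daw} and \cite[Ch.~1]{Kal}. Suppose that the law of a random sequence $(\gamma_j)_{j\geq1}$ in $\R^d$ is invariant under every orthogonal transformation acting on finitely many of the indices $j$. Then the $\gamma_j$ are conditionally i.i.d. centred Gaussian, given a random covariance matrix.

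\begin{lemma}\label{lem:mix}
Let $Y$ and $V$ be random non-negative operators on two separable Hilbert spaces, with $Y$ Hilbert-Schmidt and $V$ trace class. Given $(Y,V)$, let $\gamma_1,\gamma_2,\dots$ be i.i.d. centred Gaussian with covariance $V$. If every finite family of coordinates of $(Y,\gamma_1,\gamma_2,\dots)$ is infinitely divisible, then $Y\oplus V$ is infinitely divisible in the space of Hilbert-Schmidt operators.
\end{lemma}
\begin{proof}
Fix $n$, and first compress to the first $d$ coordinates of both spaces. The $n$-th convolution roots of the finite dimensional laws of $(Y,\gamma_1,\gamma_2,\dots)$ are unique. They are therefore consistent, and invariant under orthogonal transformations of the indices $j$. Let $(Y',\gamma_1',\gamma_2',\dots)$ have these laws. The theorem above, applied conditionally on $Y'$, gives a random matrix $V'\geq0$ such that the $\gamma_j'$ are i.i.d. centred Gaussian with covariance $V'$, given $(Y',V')$.

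In a sum of $n$ independent copies the conditional covariances add up. Moreover, the covariance is recovered a.s. as $\lim_kk^{-1}\sum_{j\leq k}\gamma_j\otimes\gamma_j$. Hence the compression of $(Y,V)$ has the law of the sum of $n$ independent copies of $(Y',V')$. Also $Y'\geq0$, because $n$ times any point of its support is in the support of the compression of $Y$.

By uniqueness, these roots are consistent in $d$. They define a random non-negative infinite matrix, $n$ independent copies of which add up in law to $Y\oplus V$. Each copy is dominated by the sum, and is therefore Hilbert-Schmidt.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNS} O. E. Barndorff-Nielsen and N. Shephard (2001). Non-Gaussian Ornstein-Uhlenbeck-based models and some of their uses in financial economics. \emph{J. R. Stat. Soc. B} \textbf{63}, 167--241.

\bibitem{BNSt} O. E. Barndorff-Nielsen and R. Stelzer (2007). Positive-definite matrix processes of finite variation. \emph{Probab. Math. Statist.} \textbf{27}, 3--43.

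\bibitem{BRS} F. E. Benth, B. R\"udiger and A. S\"uss (2018). Ornstein-Uhlenbeck processes in Hilbert space with non-Gaussian stochastic volatility. \emph{Stochastic Process. Appl.} \textbf{128}, 461--486. Numbering refers to arXiv:1506.07245.

\bibitem{BS} F. E. Benth and C. Sgarra (2024). A Barndorff-Nielsen and Shephard model with leverage in Hilbert space for commodity forward markets. \emph{Finance Stoch.} \textbf{28}.

\bibitem{CV} E. A. Carlen and A. Vershynina (2018). Recovery and the data processing inequality for quasi-entropies. \emph{IEEE Trans. Inform. Theory} \textbf{64}, 6929--6938.

\bibitem{CKK1} S. Cox, S. Karbach and A. Khedher (2022). Affine pure-jump processes on positive Hilbert-Schmidt operators. \emph{Stochastic Process. Appl.} \textbf{151}, 191--229.

\bibitem{CKK2} S. Cox, S. Karbach and A. Khedher (2022). An infinite-dimensional affine stochastic volatility model. \emph{Math. Finance} \textbf{32}, 878--906. Numbering refers to arXiv:2108.02604.

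\bibitem{Daw} A. P. Dawid (1978). Extendibility of spherical matrix distributions. \emph{J. Multivariate Anal.} \textbf{8}, 559--566.

\bibitem{Fil} D. Filipovi\'c (2001). \emph{Consistency Problems for Heath-Jarrow-Morton Interest Rate Models}. Lecture Notes in Math. 1760, Springer.

\bibitem{HKK} J. He, S. Karbach and A. Khedher (2025). Pricing options on forwards in function-valued affine stochastic volatility models. arXiv:2508.14813.

\bibitem{Hiai} F. Hiai (2023). Equality cases in monotonicity of quasi-entropies, Lieb's concavity and Ando's convexity. arXiv:2304.04361.

\bibitem{JR} A. Jen\v{c}ov\'a and M. B. Ruskai (2010). A unified treatment of convexity of relative entropy and related trace functions, with conditions for equality. \emph{Rev. Math. Phys.} \textbf{22}, 1099--1121.

\bibitem{Kal} O. Kallenberg (2005). \emph{Probabilistic Symmetries and Invariance Principles}. Springer.

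\bibitem{K} S. Karbach (2024). Heat modulated affine stochastic volatility models for forward curve dynamics. arXiv:2409.13070.

\bibitem{LP} G. Last and M. Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{Lieb} E. H. Lieb (1973). Convex trace functions and the Wigner-Yanase-Dyson conjecture. \emph{Adv. Math.} \textbf{11}, 267--288.

\bibitem{OP} I. Olkin and F. Pukelsheim (1982). The distance between two random vectors with given dispersion matrices. \emph{Linear Algebra Appl.} \textbf{48}, 257--263.

\bibitem{PR} V. P\'erez-Abreu and A. Rocha-Arteaga (2006). On the L\'evy-Khintchine representation of L\'evy processes in cones of Banach spaces. \emph{Publ. Mat. Urug.} \textbf{11}, 41--55.

\bibitem{PZ} S. Peszat and J. Zabczyk (2007). \emph{Stochastic Partial Differential Equations with L\'evy Noise}. Cambridge University Press.

\bibitem{WY} E. P. Wigner and M. M. Yanase (1963). Information contents of distributions. \emph{Proc. Natl. Acad. Sci. USA} \textbf{49}, 910--918.

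\end{thebibliography}

\end{document}
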